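\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\vt}{\vartheta}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Closed geodesics in Anosov manifolds]{Failure of the prime geodesic theorem\\ for projective Anosov manifolds}
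\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the prime geodesic theorem does not extend from Borel Anosov subgroups to general Anosov subgroups. For every large $d$, we construct a Zariski dense projective Anosov subgroup of $\SL_d(\R)$ whose closed geodesics, ordered by Riemannian length, have no exponential growth rate. We also construct one inside $\SL_d(\Z)$ for which the growth of closed geodesics exceeds the critical exponent by a factor of order $\sqrt d$, the largest order possible. The critical exponent is discontinuous at this second group. The examples come from an integral reflection group in which exponentially many conjugacy classes have the same eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of closed geodesics, counted by Riemannian length, in the locally symmetric manifold of an Anosov subgroup.

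We first recall the cases in which this number is understood. Let $\Ga$ be a non-elementary torsion-free convex cocompact group of isometries of a hyperbolic space, with critical exponent $\delta_\Ga$. Let $P_\Ga(T)$ be the number of free homotopy classes of oriented primitive closed geodesics of length at most $T$ in the quotient. The prime geodesic theorem (\cite{Hub59}, \cite{Mar69}, \cite{Rob03}) states that
$$P_\Ga(T)\sim \frac{e^{\delta_\Ga T}}{\delta_\Ga T}\quad\text{as }T\to\infty .$$
In higher rank, Link \cite{Lin05} showed that $P_\Ga(T)$ is $e^{\delta_\Ga T}$ up to polynomial factors for Schottky groups. Chow--Fromm \cite[Theorem 7.3]{CF23} proved the asymptotic above, up to a multiplicative constant, for all Zariski dense Borel Anosov subgroups. For these groups, conjugacy classes and orbit points even grow at the same rate in each interior direction of the limit cone \cite{CO23}.

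For an Anosov subgroup with respect to a larger parabolic subgroup, the known results use lengths that involve only the part of the Cartan subspace attached to that parabolic (\cite{Sam14a}, \cite{GMT23}, \cite{ELO26}). The Riemannian length involves the whole Cartan subspace. To our knowledge it has been open whether $P_\Ga(T)$ grows at the rate $\delta_\Ga$ in this generality, or at any definite rate. We answer both questions negatively.

For $g\in\SL_d(\R)$, let $\mu(g)\in\R^d$ and $\lambda(g)\in\R^d$ list the logarithms of the singular values and of the moduli of the eigenvalues, in decreasing order. Normalize the metric of $X=\SL_d(\R)/\SO(d)$ so that $d_X(o,go)=\|\mu(g)\|$, where $o=[\SO(d)]$ and the norm is Euclidean. The translation length of $g$ is then $\|\lambda(g)\|$. A finitely generated subgroup $\Ga<\SL_d(\R)$ is \emph{projective Anosov} if, for some $A>1$,
$$\mu_1(\ga)-\mu_2(\ga)\ge A^{-1}|\ga|-A\quad\text{for all }\ga\in\Ga,$$
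where $|\cdot|$ is a word length (\cite{Lab06}, \cite{GW12}, \cite{KLP17}, \cite{BPS19}). Set
$$\delta_\Ga=\limsup_{T\to\infty}\frac1T\log\#\{\ga\in\Ga: d_X(o,\ga o)\le T\}.$$
For $\Ga$ torsion-free, define $P_\Ga(T)$ as before for the manifold $\Ga\backslash X$, and set
$$\underline h_\Ga=\liminf_{T\to\infty}\frac{\log P_\Ga(T)}T,\qquad \overline h_\Ga=\limsup_{T\to\infty}\frac{\log P_\Ga(T)}T .$$
In the theorems below, $c$, $C$ and $d_0$ are positive absolute constants with $3C/\sqrt{d_0}<c$, and $F$ is the free group of rank four.

\subsection*{Closed geodesics with no growth rate}
Our first result excludes a prime geodesic theorem with any exponent.

\begin{theorem}[Non-existence of the growth rate]\label{thm:norate}
For every $d\ge d_0$, there is a Zariski dense projective Anosov subgroup $\Ga<\SL_d(\R)$, isomorphic to $F$, such that
$$\underline h_\Ga\le \frac{C}{\sqrt d}<c\le\overline h_\Ga .$$
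In particular, $\frac1T\log P_\Ga(T)$ does not converge.
\end{theorem}

\subsection*{Thin groups with too many closed geodesics}
Closed geodesics can also outnumber orbit points at every large scale, and we determine the order of the largest possible discrepancy.

\begin{theorem}[Entropy versus critical exponent]\label{thm:ratio}
For every $d\ge d_0$, there is a Zariski dense projective Anosov subgroup $\Ga<\SL_d(\R)$, isomorphic to $F$ and contained in $\SL_d(\Z)$, such that
$$0<\delta_\Ga\le \frac C{\sqrt d}\quad\text{and}\quad \underline h_\Ga\ge c .$$
Thus $\underline h_\Ga\ge (c/C)\sqrt d\,\delta_\Ga$. On the other hand, every torsion-free projective Anosov subgroup of $\SL_d(\R)$ satisfies $\overline h_\Ga\le\sqrt{d/2}\,\delta_\Ga$.
\end{theorem}

\begin{remark}
A closed geodesic of length at most $T$ that comes within distance $T$ of the base point is represented by an element with $d_X(o,\ga o)\le3T$. The group of Theorem \ref{thm:ratio} has $3\delta_\Ga<\underline h_\Ga$. Hence all but an exponentially small proportion of its closed geodesics of length at most $T$ avoid the ball of radius $T$. In a convex cocompact manifold, all closed geodesics lie in one compact set.
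\end{remark}

\subsection*{Deformations}
Sambarino \cite{Sam14b} proved that $\delta_\Ga$ varies continuously among Zariski dense hyperconvex representations. Dey--Oh \cite{DO24} proved continuity, for Anosov representations of any type, of the growth indicators and critical exponents attached to that type. The Riemannian critical exponent behaves differently.

\begin{theorem}[Discontinuity of the critical exponent]\label{thm:disc}
For every $d\ge d_0$, there are faithful Zariski dense projective Anosov representations $\rho,\rho^{(q)}:F\to\SL_d(\R)$ with $\rho^{(q)}\to\rho$ as $q\to\infty$, such that
$$\delta_{\rho(F)}\le \frac C{\sqrt d}<c\le\delta_{\rho^{(q)}(F)}\quad\text{for all }q .$$
\end{theorem}

\subsection*{A family of Anosov representations}
All three examples come from one family. Our main theorem describes how its closed geodesics depend on the arithmetic of the parameter.

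\begin{theorem}[Closed geodesics along a deformation]\label{thm:main}
For every $d\ge d_0$, there are an open interval $I\ni\pi/2$ and a continuous family $\rho_\vt:F\to\SL_d(\R)$, $\vt\in I$, of faithful Zariski dense projective Anosov representations. The groups $\Ga_\vt=\rho_\vt(F)$ satisfy $\Ga_{\pi/2}<\SL_d(\Z)$, and:
\begin{enumerate}
\item $\delta_{\Ga_\vt}<C/\sqrt d$ for all $\vt\in I$;
\item $\underline h_{\Ga_\vt}>c$ if $\cos(l\vt)=0$ for some $l\in\Z$;
\item $\overline h_{\Ga_\vt}<C/\sqrt d$ if $\vt/\pi$ is rational with odd denominator.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{itemize}
\item We prove the upper bounds for the number $N_\Ga(T)\ge P_\Ga(T)$ of all conjugacy classes with $\|\lambda(\ga)\|\le T$. The theorems therefore hold with $N_\Ga$ in place of $P_\Ga$.
\item The closed geodesics responsible for (2) are singular: their Jordan projections stay at bounded distance from the ray $\R_+(1,0,\dots,0,-1)$. We make no claim about the count of regular closed geodesics alone.
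\item Our $d_0$ is very large, and we have not tried to reduce it.
\end{itemize}
\end{remark}

\subsection*{Comparison with earlier work}
In a Borel Anosov group, each conjugacy class has a representative for which $\mu(\ga)-\lambda(\ga)$ is uniformly bounded. In a projective Anosov group this is guaranteed only for the first and last coordinates. Glorieux--Monclair--Tholozan \cite{GMT23} compared entropies with critical exponents for linear forms, and obtained equality for the forms that the Anosov condition controls. In our examples the uncontrolled coordinates carry almost all of the displacement, but almost none of the translation length of certain classes.

Finitely generated discrete groups with infinitely many conjugacy classes of bounded translation length already occur among the Kleinian groups of Kapovich--Potyagailo \cite{KP91}. We need the number of such classes to be exponential in the word length. For this we use the positivity argument of Tits and Vinberg \cite{Vin71} for reflection groups, with infinitely many mirrors whose pairings are given by a polynomial.

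Adding a dominating summand to get an Anosov representation is a standard device (cf. \cite{GGKW17}). So is adjoining a high power of a generic element (\cite{Ben97}, \cite{DKL19}; see \cite{DOT26} for a recent use that preserves a gap between exponents). Here the second step needs an extra idea, because we must control an exterior power in which the group is not Anosov.

\subsection*{Outline of the proof of Theorem \ref{thm:main}}
Let $B$ be the free product of three groups of order two, and let $W=B*\langle r\rangle$ with $r^2=1$. We construct a faithful integral representation $\phi$ of $W$ in which $r$ is a reflection. The mirrors of $r$ and $grg^{-1}$, $g\in B$, pair to a value $b(g)$, where $b$ is a polynomial that is constant on involutions. Consequently the elements $rx$, with $x\in B$ an involution, all have the same eigenvalues. They represent exponentially many conjugacy classes. Meanwhile, integrality bounds the number of elements of norm at most $R$ by a power of $R$.

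A second summand $\phi_\vt$ adds to $b$ a term with a factor $\cos^2(l\vt)$, where $l$ depends on $g$. If this factor can vanish, exponentially many of the short classes survive. If it is bounded below, the spectral radius controls the norm of a suitable conjugate, and the short classes disappear.

We then take $m\asymp d$ copies of the tensor square of $\phi\oplus\phi_\vt$, together with one copy of a Schottky representation into $\SL_2(\Z)$ that dominates it. The sum is projective Anosov. The $m$ copies multiply displacements by about $\sqrt m$, so the critical exponent is $O(m^{-1/2})$. The translation lengths of the surviving classes are, up to a bounded error, those of the Schottky block, so their growth rate does not depend on $m$.

Finally we adjoin one generator to make the group Zariski dense. The tensor square has matrix coefficients that are comparable to the norm at every non-trivial element. This gives a ping-pong estimate in $\wedge^{m+1}\R^d$, which preserves the upper bounds.

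\subsection*{Organization}
\begin{itemize}
\item Section \ref{sec:prelim} collects facts on Anosov subgroups and on products of matrices.
\item Section \ref{sec:refl} constructs the reflection groups and estimates their eigenvalues (Proposition \ref{prop:L}).
\item Section \ref{sec:ext} builds the Zariski dense Anosov representations (Proposition \ref{prop:ext}).
\item Section \ref{sec:count} counts closed geodesics and proves Theorem \ref{thm:main}.
\item Section \ref{sec:appl} deduces Theorems \ref{thm:norate}, \ref{thm:ratio} and \ref{thm:disc}.
\end{itemize}

\section{Preliminaries on subgroups of $\SL_d(\R)$}\label{sec:prelim}

For a matrix $g$, we write $\|g\|$ for the operator norm, $\|g\|_2$ for the Frobenius norm and $\sr(g)$ for the spectral radius. The notation $f_1\ll f_2$ means that $f_1$ is at most a constant multiple of $f_2$.

\subsection*{Cartan and Jordan projections}
We have $\lambda(g)=\lim_l\mu(g^l)/l$, and multiplying $g$ on either side by a fixed element changes $\mu(g)$ by a bounded amount. By the Cauchy--Schwarz inequality,
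\begin{equation}\label{eq:wedge}
\log\|\wedge^kg\|\le\sqrt k\,\|\mu(g)\|,\qquad \log\sr(\wedge^kg)\le\sqrt k\,\|\lambda(g)\| .
\end{equation}
If $\ga\ne1$ lies in a torsion-free discrete group $\Ga$ and is diagonalizable over $\mathbb C$, then it is represented by a closed geodesic of length $\|\lambda(\ga)\|$ in $\Ga\backslash X$.

We use two known results on Anosov subgroups.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item {\rm(\cite{Lab06}, \cite[Theorem 5.13]{GW12})} The faithful representations of $F$ with projective Anosov image form an open subset of $\operatorname{Hom}(F,\SL_d(\R))$.
\item {\rm(\cite[Section 2]{GMT23})} If $\Ga<\SL_d(\R)$ is projective Anosov, then the functions
$$\#\{[\ga]:\lambda_1(\ga)-\lambda_d(\ga)\le T\}\quad\text{and}\quad\#\{\ga:\mu_1(\ga)-\mu_d(\ga)\le T\}$$
have the same upper exponential growth rate in $T$.
\end{enumerate}
\end{theorem}

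\subsection*{Products of contracting maps}
Let $E$ be a Euclidean space and $0<\kappa\le1$. For unit vectors $u\in E$ and $f\in E^*$, we call $g\in\GL(E)$ \emph{$\kappa$-contracting along $(u,f)$} if
$$\big\|\,g/\|g\|-u\otimes f\,\big\|\le\kappa^2/8 .$$
The next lemma is a version of the estimates in \cite{AMS95} and \cite{Ben97}. No singular value gap is required of the maps $a_i$.

\begin{lemma}\label{lem:prod}
Let $g_i$ be $\kappa$-contracting along $(u_i,f_i)$ for $0\le i\le p$. Let $a_1,\dots,a_p\in\GL(E)$ satisfy $|f_{i-1}(a_iu_i)|\ge\kappa\|a_i\|$. Then
$$\|g_0a_1g_1\cdots a_pg_p\|\ge\frac12\Big(\frac\kappa4\Big)^p\prod_{i=0}^p\|g_i\|\prod_{i=1}^p\|a_i\| .$$
\end{lemma}

\begin{proof}
Rescale all the maps to have norm one. Suppose that $\|y\|\le1$ and $|f_i(y)|\ge\kappa/2$. Then $g_iy$ is within $\kappa^2/8$ of $f_i(y)u_i$. Hence $\|g_iy\|\ge\kappa/4$, and $y'=g_iy/\|g_iy\|$ is within $\kappa/2$ of $\pm u_i$. If $i\ge1$, it follows that $\|a_iy'\|\le1$ and $|f_{i-1}(a_iy')|\ge\kappa/2$, so the step can be repeated. Start from the unit vector $y$ with $f_p(y)=1$, for which $\|g_py\|\ge1/2$.
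\end{proof}

\subsection*{Generic integral matrices}
Call $g\in\SL_d(\R)$ \emph{generic with basis $(u_1,\dots,u_d)$} if $gu_i=\eta_iu_i$ with $\eta_1>\dots>\eta_d>0$, and the only multiplicative relations among the $\eta_i$ are the powers of $\eta_1\cdots\eta_d=1$. Positive powers of $g$ are then generic with the same basis, and $\langle g\rangle$ is Zariski dense in the diagonal torus of this basis. See \cite{PR03} for a general theory of such elements.

\begin{lemma}\label{lem:generic}
Every non-empty open set of bases of $\R^d$ contains the basis of a generic element of $\SL_d(\Z)$.
\end{lemma}

\begin{proof}
Take a totally real number field of degree $d$ whose Galois closure has group $S_d$. Let $\eta$ be the square of a unit other than $\pm1$. The relations among the conjugates of $\eta$ span an $S_d$-invariant subspace of $\Q^d$ containing $(1,\dots,1)$. This subspace is proper because $\eta$ is not a root of unity, so it is a line. Multiplication by $\eta$ on the ring of integers is therefore a generic element $g_0\in\SL_d(\Z)$.

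Since $\GL_d(\Q)$ is dense in $\GL_d(\R)$, some rational conjugate of $g_0$ has its basis in the given open set. This conjugate preserves a lattice commensurable with $\Z^d$, so one of its positive powers lies in $\SL_d(\Z)$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $g$ be generic, and suppose that the matrix of $a\in\SL_d(\R)$ in the basis of $g$ has no zero entry. Then $\langle g,a\rangle$ is Zariski dense.
\end{lemma}

\begin{proof}
The Lie algebra of the Zariski closure contains all traceless diagonal matrices $Y$ and is stable under the diagonal torus. So it contains the elementary matrix $E_{ik}$, $i\ne k$, as soon as one of its elements has a non-zero $(i,k)$ entry. The $(i,k)$ entry of $aYa^{-1}$ is $\sum_l a_{il}Y_{ll}(a^{-1})_{lk}$. This is a non-zero linear form on diagonal matrices which vanishes on scalars. It is therefore non-zero for some traceless $Y$.
\end{proof}

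\section{Reflection groups with many short conjugacy classes}\label{sec:refl}

Let $B<\GL_2(\Z)$ be generated by the involutions
$$s_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad s_2=\begin{pmatrix}1&2\\0&-1\end{pmatrix},\quad s_3=\begin{pmatrix}1&0\\2&-1\end{pmatrix}.$$
The matrices $s_1s_2=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $s_3s_1=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate the Sanov group $S=B\cap\SL_2(\Z)$. Hence $B=\langle s_1\rangle*\langle s_2\rangle*\langle s_3\rangle$. Every involution of $B$ is conjugate to some $s_i$; it has determinant $-1$, and its centralizer has order two.

Let $W=B*\langle r\rangle$ with $r^2=1$, and let $|\cdot|_W$ be the word length in $r,s_1,s_2,s_3$. For $p\in B$, put $r_p=prp^{-1}$. By the normal form in a free product, every element of $W$ can be written as
\begin{equation}\label{eq:normal}
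r_{p_0}\cdots r_{p_{k-1}}\,y,\qquad k\ge0,\quad y\in B,\quad p_i\ne p_{i+1}.
\end{equation}

\subsection*{Reflection representations}

\begin{definition}
Let $b:B\to\R$ satisfy $b(1)=-2$ and $b(g)\ge4$ for $g\ne1$. A \emph{reflection representation with pairing $b$} consists of a faithful representation $\sigma:B\to\GL(U)$ on a Euclidean space, a vector $v\in U$ and covectors $\alpha,\omega\in U^*$ such that
$$\alpha(\sigma(g)v)=-b(g)\quad\text{and}\quad\omega(\sigma(g)v)=1\quad\text{for all }g\in B.$$
As $\alpha(v)=2$, it extends to $W$ by $\sigma(r)=1-v\otimes\alpha$.
\end{definition}

Fix such a representation. Put $v_p=\sigma(p)v$ and $\alpha_p=\alpha\circ\sigma(p)^{-1}$, so that $\sigma(r_p)=1-v_p\otimes\alpha_p$. The group $W$ acts on the vector space with basis $\{e_p:p\in B\}$ by
$$ge_q=e_{gq}\quad(g\in B),\qquad r_pe_q=e_q+b(p^{-1}q)\,e_p .$$
The linear map $e_p\mapsto v_p$ is $W$-equivariant. The value of $\omega$ on the image of $z=\sum z_pe_p$ is the \emph{height} $\hgt(z)=\sum z_p$. Consider the convex cones
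$$K_p=\Big\{z: z_q\ge0\text{ for all }q,\ \ z_p\ge\sum_{q\ne p}z_q\Big\}.$$

\begin{lemma}[Basic Lemma]\label{lem:basic}
Let $p\ne q$, $z\in K_p$ and $z'=r_qz$. Then $z'\ge z$ in every coordinate, and
$$z'_q\ge\sum_{p'\ne q}\big(b(q^{-1}p')-1\big)z_{p'},\qquad \hgt(z')\ge2\hgt(z),\qquad z'-\tfrac12\hgt(z')e_q\in K_q .$$
In particular, $r_qK_p\subset K_q$.
\end{lemma}

\begin{proof}
Only the $q$-coordinate changes, and $z'_q=-z_q+\sum_{p'\ne q}b(q^{-1}p')z_{p'}$. Let $\Sigma=\sum_{p'\ne q}z_{p'}$. We have $z_q\le z_p\le\Sigma$, which gives the first inequality. In particular $z_q'\ge3\Sigma\ge z_q$. Hence $\hgt(z')\ge4\Sigma\ge2\hgt(z)$ and $z'_q-\frac12\hgt(z')=\frac12(z_q'-\Sigma)\ge\Sigma$.
\end{proof}

\begin{lemma}\label{lem:faithful}
The representation $\sigma$ is faithful on $W$.
\end{lemma}

\begin{proof}
Let $w$ be as in \eqref{eq:normal} with $k\ge1$, and choose $q\in B$ with $yq\ne p_{k-1}$. By Lemma \ref{lem:basic}, $\omega(\sigma(w)v_q)=\hgt(we_q)\ge2^k$, whereas $\omega(v_q)=1$.
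\end{proof}

\begin{lemma}\label{lem:invol}
If $x\in B$ is an involution, then $\sigma(rx)$ is diagonalizable. Its eigenvalues other than $\pm1$ are the roots of $z^2-b(x)z+1$.
\end{lemma}

\begin{proof}
The matrix of pairings between $\alpha,\alpha_x$ and $v,v_x$ has determinant $4-b(x)^2\ne0$. So $U$ is the direct sum of the plane spanned by $v,v_x$ and of $\ker\alpha\cap\ker\alpha_x$. On the second summand, $\sigma(rx)$ acts as the involution $\sigma(x)$. On the first, it sends $v$ to $v_x+b(x)v$ and $v_x$ to $-v$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $w=rg_1\cdots rg_k$ with $k\ge1$ and $g_i\in B-\{1\}$. Put $p_0=1$, $p_i=g_1\cdots g_i$, $H=\hgt(we_1)$ and $M=\max_i\|\sigma(p_i)^{\pm1}\|$. Then:
\begin{enumerate}
\item $2^k\le H\le2\sr(\sigma(w))$;
\item $b(p_i^{-1}p_k)\le H$ for $0\le i\le k$;
\item $\|\sigma(w)\|\le\big(1+kHM^2\|v\|\|\alpha\|\big)M$.
\end{enumerate}
\end{lemma}

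\begin{proof}
We have $p_i\ne p_{i+1}$ and $w=R_kp_k$, where $R_i=r_{p_0}\cdots r_{p_{i-1}}$. Put $z^i=r_{p_i}\cdots r_{p_{k-1}}e_{p_k}$, so that $z^0=we_1$. By Lemma \ref{lem:basic},
\begin{equation}\label{eq:zi}
2^{k-i}\le\hgt(z^i)\le H\quad\text{and}\quad z^i-e_{p_i}\in K_{p_i}.
\end{equation}

(1) Lemma \ref{lem:basic} also gives $wK_1\subset K_1$ and $we_1-(H/2)e_1\in K_1$. By induction, $w^le_1-(H/2)^le_1\in K_1$. Hence $\omega(\sigma(w)^lv)\ge(H/2)^l$ for all $l\ge1$.

(2) We may assume $p_i\ne p_k$. The $p_k$-coordinate of each $z^{i'}$ is at least $1$. So the $p_i$-coordinate of $z^i$ is at least $b(p_i^{-1}p_k)-1$, and $\hgt(z^i)\ge b(p_i^{-1}p_k)$.

(3) The vector $R_ie_{p_i}$ is a non-negative combination of $e_{p_0},\dots,e_{p_i}$. Its height is at most $H$, since $z^0-R_ie_{p_i}=R_i(z^i-e_{p_i})\in K_1$ by \eqref{eq:zi}. Hence $\|\sigma(R_i)v_{p_i}\|\le HM\|v\|$. The claim follows from the telescoping identity
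$$\sigma(R_k)=1-\sum_{i=0}^{k-1}\big(\sigma(R_i)v_{p_i}\big)\otimes\alpha_{p_i}.\qedhere$$
\end{proof}

\subsection*{Two polynomial pairings}
Let $U\simeq\R^{70}$ be the dual of the space of polynomials of degree at most $4$ on $\Mat_2(\R)$, with the basis dual to the monomials. Left multiplication gives a faithful representation $\sigma$ of $\GL_2(\R)$ on $U$. The entries of $\sigma(g)$ are integer polynomials of degree at most $4$ in those of $g$. Restriction to linear polynomials exhibits $\Mat_2(\R)$ as a quotient of $U$, so $\sr(\sigma(g))\ge\sr(g)$. Let $v\in U$ be evaluation at the identity matrix. A polynomial $f$ of degree at most $4$ is a covector on $U$, and its value on $\sigma(g)v$ is $f(g)$.

Define
$$b(y)=6\big(\|y^2-1\|_2^2+1-\det y\big)-2 .$$
Then $b(1)=-2$, $b\ge4$ on $B-\{1\}$, and $b=10$ on the involutions of $B$. Taking $\alpha=-b$ and $\omega=1$, we obtain a reflection representation
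$$\phi:W\to\GL_{70}(\Z).$$

For $\vt\in\R$, define $\pi_\vt:B\to\operatorname{O}(2)$ by
$$\pi_\vt(s_1)=\pi_\vt(s_3)=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\pi_\vt(s_2)=\begin{pmatrix}\cos\vt&\sin\vt\\ \sin\vt&-\cos\vt\end{pmatrix}.$$
Let $\chi_\vt(g)$ be the upper left entry of $\pi_\vt(g)$. It always has the form $\cos(l\vt)$ with $l\in\Z$. For the involution $x_l=(s_2s_1)^ls_1$, it equals $\cos(l\vt)$. Put
$$b_\vt(g)=b(g)+\chi_\vt(g)^2\,\|g-1\|_2^2 .$$
This is the pairing of a reflection representation
$$\phi_\vt:W\to\GL_{280}(\R).$$
Indeed, let $\varepsilon_1$ be the first basis vector of $\R^2$, and let $f(y)=\|y-1\|_2^2$. Take the representation $\sigma\otimes\pi_\vt\otimes\pi_\vt$ of $B$ and the vector $v\otimes\varepsilon_1\otimes\varepsilon_1$. Take the covectors $-b\otimes\langle\cdot,\cdot\rangle-f\otimes\varepsilon_1^*\otimes\varepsilon_1^*$ and $1\otimes\langle\cdot,\cdot\rangle$.

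Set $n=350$ and
$$L_\vt=\phi\oplus\phi_\vt:W\to\GL_n(\R).$$
This family is continuous and periodic in $\vt$, and $L_{\pi/2}$ is integral. All its matrices have determinant $\pm1$, as do those of each summand, because $W$ is generated by involutions.

\begin{proposition}\label{prop:L}
\leavevmode
\begin{enumerate}
\item $\#\{w\in W:\|\phi(w)\|\le R\}\le(2R+1)^{4900}$.
\item If $w\in W$ has infinite order, then $\|L_\vt(w)\|_2^2\ge n+1$.
\item If $x\in B$ is an involution, then $L_\vt(rx)$ is diagonalizable. If moreover $\chi_\vt(x)=0$, its eigenvalues lie in $\{\pm1,5\pm2\sqrt6\}$.
\item Suppose that $\vt/\pi$ is rational with odd denominator. Every $w\in W$ that is not conjugate into $B$ or $\langle r\rangle$ has a conjugate $w'$ with $\|\phi(w')\|\ll\sr(L_\vt(w))^{14}$. The implied constant depends only on $\vt$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) holds because $\phi$ is integral and faithful. For (2), the invertible integer matrix $\phi(w)$ has infinite order. It is thus not a signed permutation matrix, and $\|\phi(w)\|_2^2\ge71$. Also $\|\phi_\vt(w)\|_2^2\ge280$, since the determinant is $\pm1$. Part (3) is Lemma \ref{lem:invol}.

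For (4), the numbers $\cos(l\vt)$ form a finite set that does not contain $0$. Hence $\|g\|^2\ll b_\vt(g)+3$ for all $g\in B$. Conjugate $w$ to an element $w'=rg_1\cdots rg_k$ as in Lemma \ref{lem:cyclic}, and let $\Lambda=\sr(L_\vt(w))\ge1$. Parts (1) and (2) of that lemma, applied to $\phi_\vt$, give $\|p_i^{-1}p_k\|\ll\Lambda^{1/2}$ for $0\le i\le k$. Since $p_0=1$ and $\|g^{-1}\|=\|g\|$ on $B$, we get $\|p_i^{\pm1}\|\ll\Lambda$. Now apply the lemma to $\phi$. We have $M\ll\Lambda^4$ and $k\le H\le2\Lambda$, so part (3) gives $\|\phi(w')\|\ll\Lambda^{14}$.
\end{proof}

\section{Zariski dense Anosov extensions}\label{sec:ext}

Let $F_0<W$ be the subgroup of words of even length. It has index two and is free on $rs_1,rs_2,rs_3$. We identify $F$ with $F_0*\langle t\rangle$, and write $|\cdot|$ for the word length in $rs_1,rs_2,rs_3,t$. Note that $|a|\le|a|_W$ for $a\in F_0$.

\subsection*{The tensor square}
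Let $D=n^2+1$. Define $\tau_\vt:F_0\to\SL_D(\R)$, acting on $\R^D=\Mat_n(\R)\oplus\R$, by
$$\tau_\vt(a)(Q,y)=\big(L_\vt(a)\,Q\,L_\vt(a)^{\mathsf T},\,y\big).$$
Then $\|\tau_\vt(a)\|=\|L_\vt(a)\|^2$ and $\sr(\tau_\vt(a))=\sr(L_\vt(a))^2$. Consider the vectors $u_\pm=(1_n,\pm1)$ and the covectors $f_\pm(Q,y)=\frac12(\frac1n\tr Q\pm y)$. For signs $\epsilon,\epsilon'$,
$$f_\epsilon(\tau_\vt(a)u_{\epsilon'})=\tfrac12\big(\tfrac1n\|L_\vt(a)\|_2^2+\epsilon\epsilon'\big).$$
For $a=1$, this says that $f_\pm$ are dual to $u_\pm$. For $a\ne1$, Proposition \ref{prop:L}(2) gives
\begin{equation}\label{eq:tau}
f_\epsilon(\tau_\vt(a)u_{\epsilon'})\ge\frac{\|\tau_\vt(a)\|}{2n(n+1)} .
\end{equation}

\subsection*{A dominating Schottky representation}

\begin{lemma}\label{lem:j}
There are a representation $j:F_0\to\SL_2(\Z)$ and a constant $J>1$ such that
$$e^{|a|}\|\tau_\vt(a)\|\le\|j(a)\|\le J^{|a|}\quad\text{for all }a\in F_0\text{ and }\vt\in\R .$$
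Moreover, for $a\ne1$, every entry of $j(a)$ has absolute value $\gg\|j(a)\|$.
\end{lemma}

\begin{proof}
Choose hyperbolic elements $g_1,g_2,g_3\in\SL_2(\Z)$ with six distinct eigenlines, and put $j(rs_i)=g_i^N$. For large $N$, Lemma \ref{lem:prod} applies to all reduced words, with $a_i=1$ and with $\kappa$ independent of $N$. So for any given $A$, we have $\|j(a)\|\ge A^{|a|}$ for all $a$ once $N$ is large. The norm of $\tau_\vt$ on the generators and their inverses is bounded in $\vt$. This proves the first assertion.

The six eigenlines have irrational slopes. Surround them by disjoint closed arcs of $\mathbb P^1(\R)$ that avoid the two coordinate axes. For large $N$ and $a\ne1$, the usual ping-pong shows that $j(a)$ maps both axes into these arcs. So the two entries of each column of $j(a)$ are uniformly comparable. Applying this to $a^{-1}$ gives the same for each row.
\end{proof}

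The constant $J$ is now fixed, and it does not depend on $d$. For $d\ge D+2$, let $m=\lfloor(d-2)/D\rfloor$, and define
\begin{equation}\label{eq:rho}
\rho_\vt=j\oplus\tau_\vt^{\oplus m}\oplus1^{\oplus(d-2-mD)}:F_0\to\SL_d(\R).
\end{equation}
Since $\|j(a)\|\ge\|\tau_\vt(a)\|\ge1$, the $m+1$ largest singular values of $\rho_\vt(a)$ are $\|j(a)\|$ and $m$ copies of $\|\tau_\vt(a)\|$. Thus
\begin{equation}\label{eq:sing}
(\mu_1-\mu_2)(\rho_\vt(a))\ge|a|,\qquad\|\wedge^{m+1}\rho_\vt(a)\|=\|j(a)\|\,\|\tau_\vt(a)\|^m\ge\|\phi(a)\|^{2m}.
\end{equation}

\subsection*{Uniform transversality}
Let $(u_1,\dots,u_d)$ be a basis of $\R^d$ with dual basis $(f_1,\dots,f_d)$. Let $u_k^+$ and $u_k^-$ be the unit vectors in the directions of $u_1\wedge\dots\wedge u_k$ and $u_{d-k+1}\wedge\dots\wedge u_d$. Define the unit covectors $f_k^\pm$ from the $f_i$ in the same way.

\begin{lemma}\label{lem:trans}
There are $0<\kappa\le1$ and a non-empty open set of bases for which
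$$\big|f_k^\epsilon\big(\wedge^k\rho_\vt(a)\,u_k^{\epsilon'}\big)\big|\ge\kappa\,\|\wedge^k\rho_\vt(a)\|$$
for all $k\in\{1,m+1\}$, all $a\in F_0-\{1\}$, all $\vt\in\R$ and all signs $\epsilon,\epsilon'$.
\end{lemma}

\begin{proof}
Let $u_1,u_d$ be the standard basis of the first summand in \eqref{eq:rho}. Let $u_2,\dots,u_{m+1}$ be the $m$ copies of $u_+$, and let $u_{d-m},\dots,u_{d-1}$ be the $m$ copies of $u_-$. These $2m+2$ vectors are dual to the two coordinate forms of the first summand and the copies of $f_\pm$. Complete them with a basis of the common kernel of these $2m+2$ covectors.

For this basis, the left side of the inequality is a fixed multiple of the absolute value of a $k\times k$ minor of $\rho_\vt(a)$. If $k=1$, the minor is an entry of $j(a)$. If $k=m+1$, it is, up to sign, an entry of $j(a)$ times $f_\epsilon(\tau_\vt(a)u_{\epsilon'})^m$. By Lemma \ref{lem:j}, \eqref{eq:tau} and \eqref{eq:sing}, the inequality holds with some constant $2\kappa$. It then holds with $\kappa$ for every basis whose $u_k^\pm$ and $f_k^\pm$ are within $\kappa/2$ of these.
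\end{proof}

\subsection*{Adjoining a generator}
We call a conjugacy class of $F$ \emph{mixed} if it meets neither $F_0$ nor $\langle t\rangle$. Set
$$\beta=2500/m,\qquad\delta_m=\beta\sqrt{m+1}.$$

\begin{proposition}\label{prop:ext}
There are a generic element $g\in\SL_d(\Z)$, an open interval $I\ni\pi/2$ and a constant $A$ such that, for $\vt\in I$, the extension of $\rho_\vt$ to $F$ given by $\rho_\vt(t)=g$ has the following properties:
\begin{enumerate}
\item $\rho_\vt(rs_1)$ has no zero entry in the basis of $g$, and so $\rho_\vt(F)$ is Zariski dense;
\item $(\mu_1-\mu_2)(\rho_\vt(\ga))\ge|\ga|-A$ for all $\ga\in F$;
\item $\sum_{\ga\in F}e^{-\delta_m\|\mu(\rho_\vt(\ga))\|}<\infty$;
\item $\sum_{[\ga]\text{ mixed}}e^{-\delta_m\|\lambda(\rho_\vt(\ga))\|}\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The matrix $\rho_{\pi/2}(rs_1)$ is not scalar. So each of its entries, viewed as a rational function of the basis, is not identically zero. By Lemma \ref{lem:generic}, there is a generic $g_0\in\SL_d(\Z)$ whose basis satisfies Lemma \ref{lem:trans} and gives $\rho_{\pi/2}(rs_1)$ no zero entry. The last condition persists on an interval $I\ni\pi/2$. By Lemma \ref{lem:dense}, (1) holds for $g=g_0^N$ with any $N\ge1$.

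Write $\|h\|_*=\|\wedge^{m+1}h\|$. By \eqref{eq:sing} and Proposition \ref{prop:L}(1),
$$\sum_{a\in F_0}\|\rho_\vt(a)\|_*^{-\beta}\le Z:=\sum_{a\in F_0}\|\phi(a)\|^{-5000}<\infty .$$
The eigenvalues of $g_0$ are positive and distinct. We can therefore choose $N$ so large that:
\begin{itemize}
\item[(a)] for $l\ge1$ and $k\in\{1,m+1\}$, $\wedge^kg^{\pm l}$ is $\kappa$-contracting along $(u_k^\pm,f_k^\pm)$;
\item[(b)] $(\mu_1-\mu_2)(g^l)\ge|l|+2\log(4/\kappa)$ for $l\ne0$;
\item[(c)] $Y:=\sum_{l\ne0}\|g^l\|_*^{-\beta}$ satisfies $(4/\kappa)^\beta ZY\le1/2$.
\end{itemize}

Call $\ga\in F$ \emph{good} if $\ga=t^{l_0}a_1t^{l_1}\cdots a_pt^{l_p}$ with $p\ge0$, $l_i\ne0$ and $a_i\in F_0-\{1\}$. For every $\ga\in F$, one of $\ga$, $t\ga$, $\ga t$, $t\ga t$ is good. It thus suffices to prove (2) and (3) for good elements. For these, Lemmas \ref{lem:prod} and \ref{lem:trans} give
\begin{equation}\label{eq:good}
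\|\wedge^k\rho_\vt(\ga)\|\ge\frac12\Big(\frac\kappa4\Big)^p\prod_{i=0}^p\|\wedge^kg^{l_i}\|\prod_{i=1}^p\|\wedge^k\rho_\vt(a_i)\|,\qquad k\in\{1,m+1\}.
\end{equation}

Recall that $(\mu_1-\mu_2)(h)=2\log\|h\|-\log\|\wedge^2h\|$. Bound the first term by \eqref{eq:good} with $k=1$, and the second by submultiplicativity. With (b) and \eqref{eq:sing}, this gives $(\mu_1-\mu_2)(\rho_\vt(\ga))\ge|\ga|-\log4$, which proves (2).

By \eqref{eq:good} with $k=m+1$ and by (c),
$$\sum_{\ga\text{ good}}\|\rho_\vt(\ga)\|_*^{-\beta}\le2^\beta Y\sum_{p\ge0}\big((4/\kappa)^\beta ZY\big)^p<\infty .$$
By \eqref{eq:wedge}, this proves (3).

A mixed class contains an element $\ga=t^{l_1}a_1\cdots t^{l_p}a_p$ with $p\ge1$, $l_i\ne0$ and $a_i\ne1$. Apply \eqref{eq:good} to the good elements $\ga^qt$ and let $q\to\infty$. We obtain
$$\sr(\wedge^{m+1}\rho_\vt(\ga))\ge\prod_{i=1}^p\frac\kappa4\,\|g^{l_i}\|_*\,\|\rho_\vt(a_i)\|_* .$$
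By \eqref{eq:wedge} and (c), the sum in (4) is at most $\sum_{p\ge1}2^{-p}=1$.
\end{proof}

From now on $\rho_\vt$ denotes this extension, and $\Ga_\vt=\rho_\vt(F)$. By (2), $\rho_\vt$ is faithful and projective Anosov. Applying (2) to powers gives
\begin{equation}\label{eq:displacing}
\|\lambda(\rho_\vt(\ga))\|\ge|\ga|_{\mathrm{cyc}}/\sqrt2\quad\text{for all }\ga\in F\text{ and }\vt\in I,
\end{equation}
where $|\ga|_{\mathrm{cyc}}$ is the cyclically reduced length.

\section{Counting closed geodesics}\label{sec:count}

\subsection*{The lower bound}
For an involution $x\in B$, the element $rx$ lies in $F_0$. It is cyclically reduced of length two in the free product $B*\langle r\rangle$. Hence it is not a proper power in $W$, and distinct involutions give distinct conjugacy classes of $W$. Both statements pass to $F_0$, and then to $F$, which retracts onto $F_0$.

The matrix $\rho_\vt(rx)$ is diagonalizable, by Proposition \ref{prop:L}(3) and because $j(rx)$ is hyperbolic. So the classes $[rx]$ are represented by distinct primitive closed geodesics in $\Ga_\vt\backslash X$. Consequently
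$$P'_\vt(T):=\#\{x\in B\text{ an involution}:\|\lambda(\rho_\vt(rx))\|<T\}\le P_{\Ga_\vt}(T).$$
Set
$$c=\frac{\log2}{4\log J}.$$

\begin{proposition}\label{prop:lower}
If $\vt\in I$ and $\cos(l\vt)=0$ for some $l\in\Z$, then
$$\liminf_{T\to\infty}\frac1T\log P'_\vt(T)>c .$$
\end{proposition}

\begin{proof}
Since $\vt\in\pi\Q$, the kernel of $\pi_\vt$ has finite index in $B$. It therefore contains $\gg2^k$ elements $y$ with $|y|_W\le k$. The map $y\mapsto x=yx_ly^{-1}$ is at most two-to-one, and $\chi_\vt(x)=\cos(l\vt)=0$. By Proposition \ref{prop:L}(3), the eigenvalues of $\tau_\vt(rx)$ lie in a fixed finite set. By \eqref{eq:rho} and Lemma \ref{lem:j},
$$\|\lambda(\rho_\vt(rx))\|\le\sqrt2\log\|j(rx)\|+O(\sqrt m)\le2\sqrt2\,k\log J+O_{l,m}(1).$$
The lower limit is thus at least $\log2/(2\sqrt2\log J)$, which exceeds $c$.
\end{proof}

\subsection*{The upper bound}

\begin{proposition}\label{prop:upper}
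If $\vt\in I$ and $\vt/\pi$ is rational with odd denominator, then
$$\limsup_{T\to\infty}\frac1T\log N_{\Ga_\vt}(T)\le\frac{34300}{\sqrt m}.$$
\end{proposition}

\begin{proof}
By Proposition \ref{prop:ext}(4), at most $e^{\delta_mT}$ mixed classes have length at most $T$, and $\delta_m\le2500\sqrt{2/m}$. The powers of $t$ contribute $O(T)$ classes.

It remains to count the classes of elements $a\in F_0-\{1\}$. The matrix $\rho_\vt(a)$ has at least $m$ eigenvalues of modulus $\sr(L_\vt(a))^2$. So $\|\lambda(\rho_\vt(a))\|\le T$ implies
$$\sr(L_\vt(a))\le R:=e^{T/(2\sqrt m)}.$$
A conjugacy class of $W$ contains at most two classes of $F_0$, so we may count classes of $W$. The element $a$ is not conjugate into $\langle r\rangle$, since it has infinite order.

Suppose first that $a$ is not conjugate into $B$. By parts (1) and (4) of Proposition \ref{prop:L}, there are $\ll R^{14\cdot4900}=e^{34300T/\sqrt m}$ such classes.

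Otherwise $a$ is conjugate to an element of the Sanov group $S$, whose spectral radius as a $2\times2$ matrix is at most $R$. The group $S$ uniformizes the thrice-punctured sphere. By the prime geodesic theorem for that surface, it has $O(R^2)$ hyperbolic classes of spectral radius at most $R$. Its parabolic classes are represented by the powers of three elements. By \eqref{eq:displacing}, these contribute $O(T)$ classes.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
We have $m\ge d/(4D)$. Take $C=10^5\sqrt D$, and take $d_0\ge D+2$ with $3C/\sqrt{d_0}<c$. Then
$$\delta_m<34300/\sqrt m<C/\sqrt d .$$
By Proposition \ref{prop:ext}, the representations $\rho_\vt$, $\vt\in I$, are faithful, Zariski dense and projective Anosov, and $\delta_{\Ga_\vt}\le\delta_m$. This proves (1). The representation $\rho_{\pi/2}$ is integral because $j$, $L_{\pi/2}$ and $g$ are. Parts (2) and (3) follow from Propositions \ref{prop:lower} and \ref{prop:upper}.\qed

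\section{Growth rates and deformations}\label{sec:appl}

\subsection*{Proof of Theorem \ref{thm:norate}}
For $k\in\mathbb N$, consider
\begin{align*}
\mathcal U_k&=\{\vt\in I:N_{\Ga_\vt}(T)<e^{CT/\sqrt d}\text{ for some }T\ge k\},\\
\mathcal V_k&=\{\vt\in I:P'_\vt(T)>e^{cT}\text{ for some }T\ge k\}.
\end{align*}
Fix $T$. By \eqref{eq:displacing}, the classes counted by $N_{\Ga_\vt}(T)$ lie in a finite set that does not depend on $\vt$. The length of each class is continuous in $\vt$. Since $N_{\Ga_\vt}(T)$ is defined by a weak inequality, it is upper semicontinuous in $\vt$. Since $P'_\vt(T)$ is defined by a strict one, it is lower semicontinuous. Hence $\mathcal U_k$ and $\mathcal V_k$ are open.

By Proposition \ref{prop:upper}, $\mathcal U_k$ contains every $\pi p/q\in I$ with $q$ odd. By Proposition \ref{prop:lower}, $\mathcal V_k$ contains every $\pi p/(2q)\in I$ with $p$ odd. Both sets are therefore dense in $I$. By Baire's theorem, $\bigcap_k(\mathcal U_k\cap\mathcal V_k)$ is dense in $I$. For $\vt$ in this intersection, the inequalities $P'_\vt\le P_{\Ga_\vt}\le N_{\Ga_\vt}$ give $\underline h_{\Ga_\vt}\le C/\sqrt d$ and $\overline h_{\Ga_\vt}\ge c$.\qed

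\subsection*{Proof of Theorem \ref{thm:ratio}}
Take $\Ga=\Ga_{\pi/2}$ and apply Theorem \ref{thm:main} with $l=1$. The exponent $\delta_\Ga$ is positive because $\Ga$ is a finitely generated group of exponential growth.

Now let $\Ga<\SL_d(\R)$ be any torsion-free projective Anosov subgroup, and let $\delta'$ be the common growth rate in Theorem \ref{thm:known}(2). The inequality $\lambda_1-\lambda_d\le\sqrt2\,\|\lambda\|$ gives $\overline h_\Ga\le\sqrt2\,\delta'$. The coordinates of $\mu$ have sum zero and lie in $[\mu_d,\mu_1]$, so $\|\mu\|\le\frac{\sqrt d}2(\mu_1-\mu_d)$. Hence $\delta'\le\frac{\sqrt d}2\delta_\Ga$, and $\overline h_\Ga\le\sqrt{d/2}\,\delta_\Ga$.\qed

\subsection*{Proof of Theorem \ref{thm:disc}}
Let $\rho=\rho_{\pi/2}$. We perturb the block $\tau_{\pi/2}$ so that it acquires a kernel. We then count the conjugates of one element of that kernel, as in the proof that a non-trivial normal subgroup has at least half the critical exponent (\cite{FS04}, \cite[Appendix]{DOT26}).

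For $q\ge3$, put $\xi=2\pi/q$ and
$$s_2^{(q)}=\begin{pmatrix}\cos\xi&2\\ \frac12\sin^2\xi&-\cos\xi\end{pmatrix}.$$
This is an involution, and it tends to $s_2$ as $q\to\infty$. The product $s_1s_2^{(q)}$ has determinant $1$ and trace $2\cos\xi$, so it has order $q$.

In the definition of $L_{\pi/2}$, replace $\sigma(s_2)$ by $\sigma(s_2^{(q)})$ in both summands. Keep $\pi_{\pi/2}$ and the images of $r,s_1,s_3$ unchanged. Since $W$ is a free product of groups of order two, this defines a representation $L^{(q)}$ of $W$. Define $\tau^{(q)}$ and $\rho^{(q)}$ from it as in Section \ref{sec:ext}, with the same $j$ and $g$. Then $\rho^{(q)}\to\rho$. For large $q$, the representation $\rho^{(q)}$ is faithful and projective Anosov by Theorem \ref{thm:known}(1). It is Zariski dense by Proposition \ref{prop:ext}(1) and Lemma \ref{lem:dense}. We discard the remaining $q$.

Since $\pi_{\pi/2}(s_1s_2)$ has order four, the non-trivial element $a_q=(s_1s_2)^{4q}\in F_0$ lies in the kernel of $\tau^{(q)}$. So for $y\in F_0$ with $|y|\le k$,
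$$\|\mu(\rho^{(q)}(ya_qy^{-1}))\|=\sqrt2\log\|j(ya_qy^{-1})\|\le\sqrt2\,(2k+|a_q|)\log J .$$
There are at least $5^k$ such $y$. The centralizer of $a_q$ in $F_0$ is cyclic, so they give $\gg5^k/k$ distinct conjugates. Therefore
$$\delta_{\rho^{(q)}(F)}\ge\frac{\log5}{2\sqrt2\log J}>c,$$
whereas $\delta_{\rho(F)}<C/\sqrt d$ by Theorem \ref{thm:main}(1).\qed

\begin{thebibliography}{GGKW17}

\bibitem[AMS95]{AMS95} H. Abels, G. Margulis and G. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995).

\bibitem[Ben97]{Ben97} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997).

\bibitem[BPS19]{BPS19} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019).

\bibitem[CF23]{CF23} M. Chow and E. Fromm, \emph{Joint equidistribution of maximal flat cylinders and holonomies for Anosov homogeneous spaces}, arXiv:2305.03590.

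\bibitem[CO23]{CO23} M. Chow and H. Oh, \emph{Jordan and Cartan spectra in higher rank with applications to correlations}, arXiv:2308.16329.

\bibitem[DKL19]{DKL19} S. Dey, M. Kapovich and B. Leeb, \emph{A combination theorem for Anosov subgroups}, Math. Z. 293 (2019).

\bibitem[DO24]{DO24} S. Dey and H. Oh, \emph{Deformations of Anosov subgroups: limit cones and growth indicators}, arXiv:2411.04020.

\bibitem[DOT26]{DOT26} S. Dey, H. Oh and K. Tsouvalas, \emph{Directional growth of coamenable normal subgroups: counterexamples and rigidity}, arXiv:2606.01459.

\bibitem[ELO26]{ELO26} S. Edwards, M. Lee and H. Oh, \emph{Local limit theorems and counting for transverse subgroups}, arXiv:2611.20668.

\bibitem[FS04]{FS04} K. Falk and B. Stratmann, \emph{Remarks on Hausdorff dimensions for transient limit sets of Kleinian groups}, Tohoku Math. J. 56 (2004).

\bibitem[GMT23]{GMT23} O. Glorieux, D. Monclair and N. Tholozan, \emph{Hausdorff dimension of limit sets for projective Anosov representations}, J. \'Ec. polytech. Math. 10 (2023), 1157--1193.

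\bibitem[GGKW17]{GGKW17} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017).

\bibitem[GW12]{GW12} O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012).

\bibitem[Hub59]{Hub59} H. Huber, \emph{Zur analytischen Theorie hyperbolischer Raumformen und Bewegungsgruppen}, Math. Ann. 138 (1959).

\bibitem[KLP17]{KLP17} M. Kapovich, B. Leeb and J. Porti, \emph{Anosov subgroups: dynamical and geometric characterizations}, Eur. J. Math. 3 (2017).

\bibitem[KP91]{KP91} M. Kapovich and L. Potyagailo, \emph{On the absence of finiteness theorems of Ahlfors and Sullivan for Kleinian groups in higher dimensions}, Siberian Math. J. 32 (1991).

\bibitem[Lab06]{Lab06} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006).

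\bibitem[Lin05]{Lin05} G. Link, \emph{Growth of conjugacy classes of Schottky groups in higher rank symmetric spaces}, arXiv:math/0512333.

\bibitem[Mar69]{Mar69} G. Margulis, \emph{Applications of ergodic theory to the investigation of manifolds of negative curvature}, Funct. Anal. Appl. 3 (1969).

\bibitem[PR03]{PR03} G. Prasad and A. Rapinchuk, \emph{Existence of irreducible $\R$-regular elements in Zariski-dense subgroups}, Math. Res. Lett. 10 (2003).

\bibitem[Rob03]{Rob03} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem[Sam14a]{Sam14a} A. Sambarino, \emph{Quantitative properties of convex representations}, Comment. Math. Helv. 89 (2014).

\bibitem[Sam14b]{Sam14b} A. Sambarino, \emph{Hyperconvex representations and exponential growth}, Ergodic Theory Dynam. Systems 34 (2014).

\bibitem[Vin71]{Vin71} \`E. Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. 5 (1971).

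\end{thebibliography}

\end{document}
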